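# A short proof of Charles's theorem on isogenous reductions of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles proved that two elliptic curves over a number field have geometrically isogenous reductions at infinitely many places. We prove this theorem in full generality from the product formula and textbook facts. The supersingular places, which were the main difficulty, are handled by replacing one curve with an isogenous curve whose $j$-invariant is ramified there. The archimedean places are handled by packing discs in the plane.

## 1. Introduction

**Theorem** (Charles [Ch]). *Let $E$ and $E'$ be elliptic curves over a number field $k$. There are infinitely many finite places of $k$ at which both curves have good reduction and the reductions are geometrically isogenous.*

**Previous work.** Chai and Oort [CO] proved an analogue over function fields. Charles intersects the $N$-th Hecke orbit of $E$ with $E'$ in the sense of Arakelov theory. The total intersection number is known from work of Cohen [Co] and Autissier [Au], and he shows that each fixed place contributes a negligible share for suitable $N$. For this he uses equidistribution of Hecke points [COU], deformation theory of isogenies modulo prime powers [GZ, Gr], and an analysis of very good approximations by means of CM points.

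The strategy was extended to abelian surfaces and K3 surfaces in [ST, SSTT, Tay], using Borcherds's theory and Grothendieck–Messing theory. Wang [Wa] treats certain pairs in which one curve has complex multiplication, using Hilbert class polynomials. The recent preprint [LB] gives a lower bound for the number of places in the theorem. I have not examined its proof, and I make no quantitative claim here.

**What is new.** The contribution is the proof. It keeps Charles's idea of comparing $E'$ with the Hecke orbits of $E$ at all places, and replaces his two hard local steps.

1. *Supersingular places.* We do not estimate how closely the orbits approach $j(E')$. We move $E'$ once, by an isogeny, so that inertia no longer fixes its $j$-invariant. Inertia does fix every point of the prime-to-$p$ Hecke orbits of $E$. All these points therefore stay a fixed distance away (Lemma 1).
2. *Archimedean places.* A packing argument shows that, for almost all $N$, the $N$-th orbit stays at distance at least $1/N$ from $E'$ in the upper half-plane (Lemma 3). This bound is strong enough to apply to every point of the orbit, so we need not know how the orbit is distributed.

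The proof uses no Arakelov theory, height estimates, equidistribution, deformation theory or approximation by CM points. It quotes no result from the papers above.

Several ingredients are borrowed. Lemma 2 follows arguments in [Ch], which credits [Si3] for the computation with Tate curves. The identity for $\Delta$ in Lemma 4 is classical and underlies [Au]. Lemma 1 combines the classical ramification of torsion points of formal groups (compare [Se]) with the argument of Krasner's lemma. A related phenomenon is that Hecke orbits of degree highly divisible by $p$ converge to the Gauss point [HMR, Theorem C]. More elaborate gap principles than Lemma 3 appear in [Ch] and [SSTT].

## 2. Notation and standard facts

"Almost all $N$" means all positive integers outside a set of natural density zero. Write $\sigma(N)$ for the sum and $\sigma_0(N)$ for the number of divisors of $N$. Recall that $\sigma_0(N)=O_\varepsilon(N^\varepsilon)$ for every $\varepsilon>0$.

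For elliptic curves $E,E'$ over a field $F$ of characteristic zero, put
$$D_N(E,E')=\prod_{C}\bigl(j(E/C)-j(E')\bigr),$$
where $C$ runs over all $\sigma(N)$ subgroups of order $N$ of $E(\overline F)$. The product is Galois invariant, so it lies in $F$. It is nonzero if the curves are not geometrically isogenous.

We use the following facts about an elliptic curve $A$. A tilde denotes reduction.

**(F1)** Over $\overline{\mathbb Q}_p$, the curve $A$ has good reduction if and only if $|j(A)|\le1$, and then $j(\widetilde A)$ is the reduction of $j(A)$. Good reduction is invariant under isogeny, and an isogeny reduces to an isogeny of the same degree. [Si1, VII.5, VII.7; Si2, II.4.4]

**(F2)** Over $\overline{\mathbb Q}_p$, if $|j(A)|>1$, then $A$ is a Tate curve whose parameter $q$ satisfies $|q|=|j(A)|^{-1}$. Its quotient by a subgroup of order $N$ is a Tate curve whose parameter $q'$ satisfies $q'^{\,d}=q^a$ for some positive integers with $ad=N$. [Si2, V.3, V.5; Si3, §2]

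**(F3)** Over $\overline{\mathbb F}_p$, supersingularity is invariant under isogeny. If $A$ is ordinary, then $\operatorname{End}(A)$ is an imaginary quadratic order, on which the degree is the norm. [Si1, V.3]

**(F4)** Let $A$ have good reduction over a finite extension $K$ of $\mathbb Q_p$ with uniformizer $\pi$. Inertia fixes the torsion points of order prime to $p$. Suppose the reduction is supersingular, and let $t=-x/y$ be the formal parameter on a minimal Weierstrass equation. Then every point $P\ne0$ of $p$-power order satisfies $0<|t(P)|<1$ and $t(pP)=[p](t(P))$. Since the reduced formal group has height two,
$$[p](T)=\pi Tf(T)+T^{p^2}g(T)\qquad\text{with } f,g\in\mathcal O_K[[T]].$$
[Si1, V.3.1, VII.2.2, VII.4.1]

The numbers $D_N$ detect isogenous reductions as follows.

> $(\ast)$ Let $E,E'$ be defined over $\overline{\mathbb Q}_p$. If $E'$ has good reduction and $|D_N(E,E')|<1$, then $E$ has good reduction and there is an isogeny $\widetilde E\to\widetilde{E'}$ of degree $N$.

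Indeed, some $C$ satisfies $|j(E/C)-j(E')|<1$. By (F1), the curves $E/C$ and $E$ have good reduction, and $\widetilde{E/C}\cong\widetilde{E'}$. Now reduce $E\to E/C$.

## 3. Finite places

**Lemma 1.** *Let $E,E'$ be elliptic curves with good supersingular reduction over a finite extension $K$ of $\mathbb Q_p$, and assume $\operatorname{End}_{\overline K}(E')=\mathbb Z$. There is $n\ge1$ with the following property. For each finite cyclic subgroup $H\subset E'(\overline K)$ of order divisible by $p^n$, there is $\kappa>0$ such that*
$$|D_N(E,E'/H)|\ge\kappa^{\sigma(N)}\qquad\text{for all $N$ prime to $p$.}$$

*Proof.* Normalize the valuation of $\overline K$ by $\operatorname{ord}(\pi)=1$. Nonzero elements fixed by the inertia group $I$ have integer valuation.

For $n\geq 1$, let $u_n>0$ be the largest value of $\operatorname{ord}t(P)$ over the points $P\in E'(\overline K)$ of exact order $p^n$. By (F4),
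$$\operatorname{ord}t(pP)\ge\min\bigl(1+\operatorname{ord}t(P),\ p^2\operatorname{ord}t(P)\bigr),$$
so
$$u_{n+1}\le\max(u_n-1,\ u_n/p^2).$$
Thus $u_n$ drops by at least $3/4$ at each step until it is at most $1$. From then on $u_{n+1}\le u_n/p^2$. Hence $p^nu_n\to0$, and we fix $n$ with $p^nu_n<1$.

The cyclic group $H$ has $p^n-p^{n-1}$ points of exact order $p^n$. The product of $t(P)$ over these points has valuation strictly between $0$ and $1$, so it is not fixed by $I$. Therefore $sH\ne H$ for some $s\in I$.

Put $\beta=j(E'/H)$. Then $s\beta=j(E'/sH)$ differs from $\beta$. Otherwise there would be two isogenies $E'\to E'/H$ of the same degree, with distinct kernels $H$ and $sH$. But $\operatorname{Hom}_{\overline K}(E',E'/H)\cong\mathbb Z$, so isogenies of the same degree agree up to sign.

Now let $C\subset E(\overline K)$ have order prime to $p$, and put $\alpha=j(E/C)$. By (F4), $s\alpha=\alpha$. Since $s$ is an isometry,
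$$|s\beta-\beta|=|s(\beta-\alpha)-(\beta-\alpha)|\le|\beta-\alpha|.$$
So we may take $\kappa=|s\beta-\beta|$. ∎

**Lemma 2.** *Let $E,E'$ be elliptic curves over $\overline{\mathbb Q}_p$ that do not both have good supersingular reduction. Then $|D_N(E,E')|\ge1$ for almost all $N$.*

*Proof.* Consider the integers $N$ with $|D_N(E,E')|<1$. We may assume that there is at least one.

Suppose first that $|j(E')|>1$. Some $C$ of order $N$ satisfies $|j(E/C)-j(E')|<1$, so $|j(E/C)|=|j(E')|$. By (F1), $|j(E)|>1$. By (F2), the fixed number
$$r=\frac{\log|j(E')|}{\log|j(E)|}$$
equals $a/d$ for some factorization $N=ad$. Hence $N=rd^2$, and such integers have density zero.

Suppose next that $|j(E')|\le1$. By $(\ast)$ there is an isogeny $\phi:\widetilde E\to\widetilde{E'}$ of degree $N$. By (F3) and the hypothesis, both reductions are ordinary. Fix an isogeny $\psi:\widetilde{E'}\to\widetilde E$, independent of $N$. Then $N\deg\psi=\deg(\psi\phi)$ is a norm from the quadratic field $L=\operatorname{End}(\widetilde E)\otimes\mathbb Q$.

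So no prime $\ell\nmid\deg\psi$ that is inert in $L$ divides $N$ exactly once. By the Chinese remainder theorem, our integers $N$ have upper density at most $\prod_\ell(1-\ell^{-1}+\ell^{-2})$, taken over any finite set of such primes. These products are arbitrarily small, because $\sum_\ell 1/\ell=\infty$ by Dirichlet's theorem. ∎

## 4. Archimedean places

In this section $E$ and $E'$ are non-isogenous elliptic curves over $\mathbb C$. Write
$$E=\mathbb C/\Lambda,\qquad\Lambda=\mathbb Zz+\mathbb Z,\qquad E'=\mathbb C/(\mathbb Zz'+\mathbb Z),$$
with $z,z'$ in the upper half-plane. Put $\Gamma=\mathrm{SL}_2(\mathbb Z)$.

**Lemma 3.** *For almost all $N$, every integer matrix $\gamma$ of determinant $N$ satisfies $|\gamma z-z'|\ge1/N$.*

*Proof.* Call $N$ bad if the assertion fails for $N$ and $N\ge2/\operatorname{Im}z'$. For each bad $N$ choose a matrix $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ for which it fails, and put
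$$\lambda_N=cz+d,\qquad\mu_N=az+b.$$
The pair $(\lambda_N,\mu_N)\in\Lambda^2$ determines $\gamma$, and hence $N$. We have
$$\frac{N\operatorname{Im}z}{|\lambda_N|^2}=\operatorname{Im}\gamma z\ge\tfrac12\operatorname{Im}z'.$$
With $B=(2\operatorname{Im}z/\operatorname{Im}z')^{1/2}$, it follows that
$$|\lambda_N|\le B\sqrt N,\qquad|\mu_N-z'\lambda_N|=|\lambda_N|\,|\gamma z-z'|\le B/\sqrt N.\tag{1}$$

No nonzero pair $(\lambda,\mu)\in\Lambda^2$ satisfies $\mu=z'\lambda$, since multiplication by $\lambda$ would then be an isogeny $E'\to E$. Fix $R>0$. As $\Lambda$ is discrete, $|\mu-z'\lambda|$ has a positive minimum over the nonzero pairs with $|\lambda|\le R$. Apply this to the difference of two pairs $(\lambda_N,\mu_N)$ and $(\lambda_{N'},\mu_{N'})$. The second bound in (1) shows that
$$|\lambda_N-\lambda_{N'}|>R$$
for all distinct bad $N,N'$ larger than some $N_0(R)$.

The discs of radius $R/2$ about the points $\lambda_N$, for bad $N$ in $(N_0(R),X]$, are therefore disjoint. By (1) they lie in a disc of radius $B\sqrt X+R/2$. Comparing areas, there are at most $(2B\sqrt X/R+1)^2$ of them. So the bad integers have upper density at most $4B^2/R^2$. Let $R\to\infty$. ∎

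**Lemma 4.** *For almost all $N$ we have $|D_N(E,E')|\ge N^{\sigma(N)}$.*

*Proof.* The sublattices of index $N$ in $\Lambda$ are $\mathbb Z(az+b)+\mathbb Zd$, where $ad=N$ and $0\le b<d$. Accordingly, the numbers $j(E/C)$ are the values of $j$ at the $\sigma(N)$ points $z_i=(az+b)/d$. Let $\Delta(\tau)=q\prod_{m\ge1}(1-q^m)^{24}$ with $q=e^{2\pi i\tau}$. The functions
$$\|\Delta\|(\tau)=|\Delta(\tau)|(\operatorname{Im}\tau)^6,\qquad G(\tau)=|j(\tau)-j(z')|\cdot\|\Delta\|(\tau)$$
are continuous and $\Gamma$-invariant, and
$$|D_N(E,E')|=\prod_iG(z_i)\Big/\prod_i\|\Delta\|(z_i).\tag{2}$$

*The numerator.* The function $j-j(z')$ vanishes to order at most $3$ at $z'$. So for some $\kappa>0$ we have $G(\tau)\ge\kappa|\tau-z'|^3$ on a small open disc $U$ about $z'$. Moreover, $G$ vanishes only on $\Gamma z'$, and it tends to infinity at the cusp because $j\Delta\to1$. By compactness we may decrease $\kappa$ so that $G\ge\kappa$ outside $\Gamma U$.

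Every $\Gamma$-translate of $z_i$ has the form $\gamma z$ with $\gamma$ an integer matrix of determinant $N$. So Lemma 3 gives, for almost all $N$,
$$G(z_i)\ge\kappa N^{-3}\qquad\text{for every }i.\tag{3}$$

*The denominator.* View $\Delta$ as a function of lattices, homogeneous of degree $-12$. Up to a constant factor,
$$\Pi(\tau)=\prod_{a,b,d}\Delta\Bigl(\frac{a\tau+b}{d}\Bigr)$$
is the product of its values on all sublattices of index $N$ in $\mathbb Z\tau+\mathbb Z$. Hence $\Pi$ has weight $12\sigma(N)$, and $\Pi/\Delta^{\sigma(N)}$ is holomorphic and $\Gamma$-invariant. Its absolute value tends to $1$ at the cusp, since $\sum_{a,b,d}a/d=\sigma(N)$. It is therefore constant, and
$$\prod_i|\Delta(z_i)|=|\Delta(z)|^{\sigma(N)}.$$

Next, $\operatorname{Im}z_i=(a^2/N)\operatorname{Im}z$. The geometric mean of $a$ over all triples $(a,b,d)$ is at most its arithmetic mean, which is $N\sigma_0(N)/\sigma(N)\le\sigma_0(N)$. Thus
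$$\Bigl(\prod_i\|\Delta\|(z_i)\Bigr)^{1/\sigma(N)}\le\|\Delta\|(z)\,\frac{\sigma_0(N)^{12}}{N^6}.\tag{4}$$

By (2), (3) and (4), for almost all $N$,
$$|D_N(E,E')|^{1/\sigma(N)}\ge\frac{\kappa}{\|\Delta\|(z)}\cdot\frac{N^3}{\sigma_0(N)^{12}}.$$
The right side exceeds $N$ when $N$ is large. ∎

## 5. Proof of the theorem

If $E$ and $E'$ are geometrically isogenous, every place of good reduction works.

The case where both curves have complex multiplication is classical. Let $\delta,\delta'$ be the discriminants of the two CM fields. The infinitely many primes $p\equiv-1\pmod{\delta\delta'}$ are inert in both fields. By Deuring's criterion [La, Ch. 13, §4], the good reductions above such primes are supersingular. Any two supersingular curves over $\overline{\mathbb F}_p$ are isogenous (see [Tat]), so the theorem holds in this case.

By symmetry, we may now assume that the curves are not geometrically isogenous and that $E'$ has no complex multiplication. It suffices to prove the theorem over a finite extension of $k$, so we may also assume that both curves are semistable. Potentially good reduction is then good reduction.

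Let $S$ be any finite set of finite places of $k$ containing the places of bad reduction of either curve. We find a place outside $S$ at which the reductions are geometrically isogenous.

**Moving $E'$.** At each $v\in S$ where both reductions are good and supersingular, Lemma 1 over $k_v$ supplies a prime power $p^n$. Let $M$ be the product of these prime powers, with $M=1$ if there are none. Choose a cyclic subgroup $H\subset E'(\overline k)$ of order $M$, and a finite extension $k'/k$ over which it is defined. Put
$$E''=E'/H,\qquad D_N=D_N(E,E'')\in k'^{\times}.$$

**The local bounds.** Let $w$ be a place of $k'$ above a place $v$ of $k$. Let $|\cdot|_w$ extend the usual real or $p$-adic absolute value of $\mathbb Q$, and let $n_w$ be the local degree over $\mathbb Q$. Choose a $k$-embedding $\overline k\to\overline{k_v}$ inducing $w$.

- If $w$ is archimedean, Lemma 4 for $(E,E'')$ gives $|D_N|_w\ge N^{\sigma(N)}$ for almost all $N$.
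- If $v\in S$ and both reductions are good and supersingular, the image of $H$ in $E'(\overline{k_v})$ is cyclic of order $M$. So Lemma 1 gives $\kappa_w>0$ with $|D_N|_w\ge\kappa_w^{\sigma(N)}$ for all $N$ prime to $M$.
- For any other $v\in S$, the curves $E$ and $E''$ do not both have good supersingular reduction, by (F1) and (F3). So Lemma 2 gives $|D_N|_w\ge1$ for almost all $N$.

**The product formula.** Only finitely many places occur in this list, and the integers prime to $M$ have positive density. Hence all the bounds hold simultaneously for arbitrarily large $N$. For those $N$,
$$\prod_{w\mid\infty\ \text{or}\ w\mid S}|D_N|_w^{n_w}\ge(\kappa N)^{\sigma(N)},$$
with $\kappa>0$ independent of $N$. Take such an $N$ larger than $1/\kappa$. Since $\prod_w|D_N|_w^{n_w}=1$, some finite place $w$ not above $S$ satisfies $|D_N|_w<1$.

By $(\ast)$, the reductions of $E$ and $E''$ at $w$ are geometrically isogenous. By (F1), so are those of $E''$ and $E'$. The place of $k$ below $w$ lies outside $S$ and has the required property. As $S$ was arbitrary, there are infinitely many such places. ∎
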